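# A short proof of finiteness for $L^2$ harmonic 1-forms on submanifolds of finite total curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cavalcante, Mirandola and Vitório proved that a complete submanifold of dimension $m\ge3$ in a Hadamard manifold of bounded curvature has a finite-dimensional space of $L^2$ harmonic 1-forms, provided its traceless second fundamental form lies in $L^m$ and a spectral condition holds. We give a short proof under the same hypotheses. One integration of Bochner's formula bounds $\int_M|\nabla\omega|^2$ by a multiple of $\int_D|\omega|^2$, for a fixed compact domain $D$. Rellich's theorem then applies as it does on a closed manifold. The same inequality gives the accompanying gap theorem with explicit constants.

## 1. Introduction

Throughout, $M^m$, $m\ge3$, is a connected complete noncompact Riemannian manifold. It is isometrically immersed in a complete simply connected manifold $\bar M$ whose sectional curvature satisfies $-k^2\le K_{\bar M}\le0$. Write $A$ for the second fundamental form, and set
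$$H=\tfrac1m\operatorname{tr}A,\qquad \Phi=A-\langle\cdot,\cdot\rangle H,\qquad \kappa=\frac m{m-1}.$$
Let $r$ be the distance in $M$ from a fixed point. Let $\|\cdot\|_p$ be the $L^p(M)$ norm, with $\|\cdot\|=\|\cdot\|_2$. A *test function* is a compactly supported Lipschitz function, and $\lambda_1$ is the infimum of $\|\nabla f\|^2/\|f\|^2$ over nonzero test functions. Finally, $\mathcal H^1(M)$ is the space of smooth, closed, coclosed 1-forms in $L^2$.

**Theorem 1** (Cavalcante–Mirandola–Vitório [CMV, Theorem 1.1]). *Suppose $\|\Phi\|_m<\infty$. If $K_{\bar M}\not\equiv0$, suppose also that*
$$\lambda_1>\frac{(m-1)^2}{m}\Big(k^2-\liminf_{r\to\infty}|H|^2\Big).\tag{1}$$
*Then $\dim\mathcal H^1(M)<\infty$.*

### Earlier results and proofs

For Euclidean submanifolds with both $\Phi$ and $H$ in $L^m$, finiteness is due to Carron [C1]. Fu and Xu [FX] gave another proof. In that setting Zhang [Z] recently proved the bound $\dim\mathcal H^1(M)\le C(m)\int|A|^m$, using heat kernel estimates, a Cwikel–Lieb–Rozenblum inequality and unique continuation.

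To my knowledge, the original proof is the only one written for the full Theorem 1. It follows the scheme of Li and Wang [LW2]:

1. It estimates $\nabla|\omega|$ outside a ball, using six auxiliary parameters.
2. It deduces an exterior $L^{2m/(m-2)}$ bound, and from this a comparison of $L^2$ norms on two balls.
3. It obtains a supremum bound by Moser iteration.
4. It applies Li's dimension lemma [L, Lemma 11].

Two general theories are also relevant. The finiteness theorem of Pigola, Rigoli and Setti [PRS] likewise rests on a local supremum bound and Li's lemma, together with a positive solution of a Schrödinger equation near infinity. Carron's theory of operators that are non-parabolic at infinity [C2, §3] obtains finiteness from a Fredholm property on a specially constructed Sobolev space.

### What is new

The contribution is a direct proof of Theorem 1 from the single inequality
$$\int_M|\nabla\omega|^2\le \mathrm{const}\int_D|\omega|^2,\qquad \omega\in\mathcal H^1(M),$$
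where $D$ is compact. Two changes make this possible.

* **We keep the full derivative.** In [CMV], the refined Kato inequality replaces $|\nabla\omega|$ by $|\nabla|\omega||$ at the outset. The resulting bound controls only the lengths of the forms. We use Kato's inequality instead to absorb the curvature term into $\int|\nabla\omega|^2$, which controls the forms themselves.
* **We do not cut out the compact part.** It is carried along as the term $\int_D|\omega|^2$. One estimate then shows both that restriction to $D$ is injective and that its image is finite-dimensional.

Stages 2–4 above are no longer needed. Nor do we use unique continuation, positive solutions, heat kernels or Fredholm theory.

The individual ingredients are classical. The expression $\int_M|\nabla\omega|^2+\int_D|\omega|^2$ and a related absorption argument appear in [C2, §3.2]. The criterion there corresponds to $\theta<1$ in Proposition 3 below, whereas (1) requires the whole range $\theta<\kappa$. The combination of the Kato constant $\kappa$ with $\lambda_1$ goes back to [W] and [LW1].

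### Tools

Besides the formulas of Gauss and Bochner, we use two standard facts.

**Rellich's theorem.** By a *compact domain* we mean a nonempty compact $m$-dimensional submanifold $D\subset M$ with smooth boundary. Every compact set lies in one. A sequence of smooth 1-forms with $\int_D(|\omega_j|^2+|\nabla\omega_j|^2)$ bounded has a subsequence that converges in $L^2(D)$.

**The Hoffman–Spruck Sobolev inequality** [HS], which is also used in [CMV]. There is $S=S(m)$ such that every test function satisfies
$$\|f\|_{2m/(m-2)}^2\le S\big(\|\nabla f\|^2+\|fH\|^2\big).\tag{2}$$

## 2. Proof of Theorem 1

One algebraic fact gives both the refined Kato inequality (see [W]) and the Ricci estimate (see [SX]).

**Lemma 2.** *Let $T$ be a symmetric trace-free bilinear map from $\mathbb R^m\times\mathbb R^m$ to a Euclidean space. Then $\kappa|T(e,\cdot)|^2\le|T|^2$ for every unit vector $e$.*

*Proof.* Take an orthonormal basis with $e_1=e$. Since $T$ is trace-free, $|T_{11}|^2\le(m-1)\sum_{i>1}|T_{ii}|^2$. Hence
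$$|T|^2\ge\kappa|T_{11}|^2+2\sum_{i>1}|T_{1i}|^2\ge\kappa|T(e,\cdot)|^2.\qquad\square$$

The next statement does not involve the immersion.

**Proposition 3.** *Suppose $\operatorname{Ric}\ge-V$ for a locally bounded measurable function $V$. Suppose there are a compact domain $D$ and constants $0\le\theta<\kappa$ and $C\in\mathbb R$ such that every test function satisfies*
$$\int_M Vf^2\le\theta\|\nabla f\|^2+C\int_Df^2.\tag{3}$$
*Then*
$$\Big(1-\frac\theta\kappa\Big)\int_M|\nabla\omega|^2\le C\int_D|\omega|^2\qquad\text{for all }\omega\in\mathcal H^1(M),\tag{4}$$
*and $\dim\mathcal H^1(M)<\infty$.*

*Proof.* Let $\omega\in\mathcal H^1(M)$. As $\omega$ is closed and coclosed, $\nabla\omega$ is symmetric and trace-free. Where $\omega\ne0$, we have $d|\omega|=\nabla\omega(\cdot,e)$ with $e=\omega^\sharp/|\omega|$. On the zero set, $d|\omega|=0$ almost everywhere. So Lemma 2 gives $|\nabla|\omega||\le|\nabla\omega|/\sqrt\kappa$ almost everywhere.

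Let $\eta=\min\{1,(2-r/R)_+\}$, with $R$ so large that $\eta=1$ on $D$. By completeness $\eta$ is a test function, and $|\nabla\eta|\le1/R$. Put
$$f=\eta|\omega|,\qquad X=\|\eta\nabla\omega\|,\qquad \varepsilon=\|\omega\|/R.$$
Then $\|\nabla f\|\le X/\sqrt\kappa+\varepsilon$. Multiply Bochner's formula
$$\tfrac12\Delta|\omega|^2=|\nabla\omega|^2+\operatorname{Ric}(\omega^\sharp,\omega^\sharp)$$
by $\eta^2$, integrate by parts, and apply (3):
$$X^2\le-2\int_M\eta\langle\nabla_{\nabla\eta}\omega,\omega\rangle+\int_MVf^2
\le2\varepsilon X+\theta\Big(\frac X{\sqrt\kappa}+\varepsilon\Big)^2+C\int_D|\omega|^2.$$
Let $R\to\infty$. Then $\varepsilon\to0$, and $X$ stays bounded because $\theta/\kappa<1$. By monotone convergence $X\to\|\nabla\omega\|$, and (4) follows.

If $\omega$ vanishes on $D$, then it is parallel by (4), and so it is zero. Thus the $L^2(D)$ product is an inner product on $\mathcal H^1(M)$. If this space were infinite-dimensional, it would contain an $L^2(D)$-orthonormal sequence. By (4) and Rellich's theorem, a subsequence would converge in $L^2(D)$, which is impossible. $\square$

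*Proof of Theorem 1.* We construct $V$.

**Step 1: the hypothesis.** There are constants $0<s\le\kappa$ and $t>0$ such that, outside a compact set,
$$(m-1)k^2\le(\kappa-s)\lambda_1+(m-1-s-t)|H|^2.\tag{5}$$
If $\bar M$ is flat, take $k=0$ and $s=t=1$. Otherwise, (1) provides a finite $h\ge0$ such that $|H|\ge h$ outside a compact set and
$$G:=\kappa\lambda_1+(m-1)(h^2-k^2)>0.$$
Then $s=t=\min\{1,\,G/(\lambda_1+2h^2)\}$ works. (We allow $s\neq t$ only for use in Section 3.)

**Step 2: the Ricci curvature.** For a unit vector $e$, the Gauss equation gives
$$\begin{aligned}
-\operatorname{Ric}(e,e)&\le(m-1)k^2-m\langle H,A(e,e)\rangle+|A(e,\cdot)|^2\\
&=(m-1)(k^2-|H|^2)-(m-2)\langle H,\Phi(e,e)\rangle+|\Phi(e,\cdot)|^2.
\end{aligned}$$
The mixed term is at most $t|H|^2+\frac{(m-2)^2}{4t}|\Phi(e,\cdot)|^2$. Hence, by Lemma 2, wherever (5) holds we have
$$-\operatorname{Ric}\le(\kappa-s)\lambda_1-s|H|^2+b|\Phi|^2,\qquad b:=\frac1\kappa\Big(1+\frac{(m-2)^2}{4t}\Big).\tag{6}$$

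**Step 3: the potential.** Since $\Phi\in L^m$, we can choose a compact domain $D$ so large that (5) holds outside $D$ and the function $W=b|\Phi|^2\mathbf 1_{M\setminus D}$ satisfies
$$\sigma:=S\|W\|_{m/2}<s.$$
By (6) and the compactness of $D$, there is a constant $C$ such that $\operatorname{Ric}\ge-V$ on all of $M$, where
$$V=(\kappa-s)\lambda_1-s|H|^2+W+C\mathbf 1_D.\tag{7}$$
The definition of $\lambda_1$, Hölder's inequality and (2) give
$$\int_MVf^2\le(\kappa-s)\|\nabla f\|^2-s\|fH\|^2+\sigma\big(\|\nabla f\|^2+\|fH\|^2\big)+C\int_Df^2.\tag{8}$$
As $\sigma<s$, this implies (3) with $\theta=\kappa-s+\sigma\in[0,\kappa)$. Proposition 3 completes the proof. $\square$

## 3. The gap theorem

The companion vanishing theorem is the case $C<0$ of the same argument.

**Theorem 4.** *Suppose (5) holds on all of $M$ for some $0<s\le\kappa$ and $t>0$. If*
$$\|\Phi\|_m<\Lambda(s,t):=\sqrt{\frac{\kappa s}{S\big(1+\frac{(m-2)^2}{4t}\big)}},$$
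*then $\mathcal H^1(M)=\{0\}$.*

*Proof.* The assumption says that $bS\|\Phi\|_m^2<s$. Let $D$ be any compact domain. For small $\delta>0$, the function $W=b|\Phi|^2+\delta\mathbf 1_D$ still satisfies $\sigma:=S\|W\|_{m/2}<s$. Define $V$ by (7) with $C=-\delta$. Then $\operatorname{Ric}\ge-V$ by (6), and (8) holds as before. Since $C<0$, inequality (4) forces every $\omega\in\mathcal H^1(M)$ to vanish on $D$. As $D$ is arbitrary, $\omega=0$. $\square$

This contains [CMV, Theorem 1.2]. That theorem assumes that $\bar M$ is flat, or that $G>0$ for $h=\inf_M|H|$. In either case the choices in Step 1 make (5) hold everywhere. The resulting $\Lambda$ depends only on $m$ in the flat case, and only on $m,k,\lambda_1,h$ otherwise.

### The explicit constants

The six cases of [CMV, Theorem 1.3] are substitutions in $\Lambda(s,t)$. Keep the hypothesis just stated, with $h=\inf_M|H|$, and put $q=(m-1)k^2$ and $a=(m-2)^2/4$. In cases (iii)–(vi), $k\ne0$.

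| Case | Assumption | $s$ | $t$ |
|---|---|---|---|
| (i) | $k=0$, $H=0$ | $\kappa$ | $t\to\infty$ |
| (ii) | $k=0$ | $\kappa$ | $m-1-\kappa$ |
| (iii) | $H=0$ | $\kappa-q/\lambda_1$ | $t\to\infty$ |
| (iv) | $(m-1-\kappa)h^2>q$ | $\kappa$ | $m-1-\kappa-q/h^2$ |
| (v) | $\kappa\lambda_1>q$ | $\kappa-q/\lambda_1$ | $m-1-s$ |
| (vi) | neither (iv) nor (v) | $\dfrac{G-h^2t}{\lambda_1+h^2}$ | $\sqrt{a^2+aG/h^2}-a$ |

In cases (i)–(v), condition (5) is immediate. In case (vi), the inequalities $G>0$ and $\kappa\lambda_1\le q$ give $h>0$. We have $0<h^2t<G\le\kappa(\lambda_1+h^2)$, so $0<s\le\kappa$. By the choice of $s$,
$$(\kappa-s)\lambda_1+(m-1-s-t)h^2=q.$$
Since $\kappa\lambda_1\le q$, the coefficient of $h^2$ is nonnegative, and (5) follows.

**Remark.** These values of $\Lambda$ are the ones produced by the optimization in [CMV, §4]. They agree with the formulas printed in the arXiv version, apart from two slips there.

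* In (vi), the leading $1$ in the numerator under the square root should be $G/\kappa$, which is called $\mathcal A$ there. The printed expression is not scale invariant, and we prove the corrected one.
* In (iv), a factor $\kappa$ is dropped from one term, which enlarges $\Lambda^2$ by a factor less than $\kappa\le3/2$. The printed value still follows from Theorem 4, because the Sobolev constant chosen there has room to spare. Indeed, write the Hoffman–Spruck inequality as $\|g\|_{m/(m-1)}\le c\int(|\nabla g|+|H|g)$ for test functions $g\ge0$. Taking $g=|f|^\gamma$ with $\gamma=2(m-1)/(m-2)$ and applying Cauchy–Schwarz gives (2) with $S=(\gamma^2+1)c^2$. This is less than half the value $4\gamma^2c^2$ used in [CMV].
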